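\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Semiorderings of the torus and link signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sylvester's law of inertia holds in a semiordered field, where a product
of positive elements may be negative. We strengthen the Murasugi--Tristram
inequalities, and Viro's span inequalities for colored links of any odd
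dimension, by evaluating the signature at semiorderings of the torus. The
new bound is determined by the usual signatures and nullities, and can be
the square of the old one. It is best possible: for every link it is
attained by a link with the same signatures and, away from the concordance
roots, the same nullity. At a concordance root no such inequality holds,
and the nullity at these roots cannot be prescribed in the sharpness
theorem.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the strongest restriction that the signatures of a
link impose on the Betti numbers of the submanifolds which span it in a
ball. The first restrictions of this kind are due to Murasugi \cite{Mur} and
Tristram \cite{Tri}. They were extended to colored links by Florens
\cite{Flo} and by Cimasoni and Florens \cite{CF}, and to transversal
collections of codimension two submanifolds of $S^{2n+1}$ by Viro
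\cite{Viro}. The strongest version for classical colored links known to us
is that of Conway, Nagel and Toffoli \cite{CNT}.

Each of these inequalities uses the signature at a single point of a torus.
Certain points, the \emph{concordance roots}, are excluded. It turns out that
the signature function as a whole carries more information, and that all
of it can be extracted by the same inequality if the notion of a point is
enlarged.

\subsection{Inertia without the rule of signs}
A \emph{semiordering} of a field is a total order compatible with addition
and with multiplication by squares, in which $1>0$. The proof of the law of
inertia uses nothing else. Thus a Hermitian form has a signature with
respect to a semiordering, and this signature is bounded by the rank.

For instance, $\R(x,y)$ has a semiordering with $x>0$, $y>0$ and $xy<0$. It
makes the form $\diag(1,x,y,-xy)$ positive definite, although the signature
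of this form is $\pm2$ at every point of the plane off the axes.

\subsection{What semiorderings give}
We call a semiordering of the function field of a subvariety of the torus a
\emph{semipoint}. The results below hold for any number of colors and, except
for the last one, in every odd dimension.
\begin{enumerate}
\item The span inequalities hold at all semipoints which are not
concordance roots (Theorem \ref{span}). This gives an explicit inequality
centered at any point of the torus, with no exceptions (Corollary
\ref{local}). For some $m$-colored links it raises the bound from $2^{m/2}$
to the true value $2^m$.
\item The resulting bound $N(L)$ is optimal. It is exactly the least
complexity of a span among the links which have the same signatures as $L$
and, away from the concordance roots, the same nullity (Theorem
\ref{sharp}).
\item At every concordance root, the signature can be changed arbitrarily by
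a concordance (Theorem \ref{roots}). So Viro's restriction on the point
cannot be weakened.
\item Statement (2) becomes false if the nullity is prescribed at the
concordance roots too (Theorem \ref{limit}).
\end{enumerate}
The minimum in (2) is taken over links of arbitrary topological type. We do
not compute the least complexity of a span of an individual link. All
manifolds are smooth.

\subsection{Organization of the paper}
Section \ref{s2} introduces semipoints and states the result for classical
links. Section \ref{s3} defines the invariants in all dimensions. Section
\ref{s4} contains the inequalities and their history. Section \ref{s5}
constructs links with prescribed invariants, and Section \ref{s6} proves
sharpness. The algebra is postponed to two appendices. The first recalls
facts on semiorderings. The second shows how to shrink a Hermitian matrix
without changing its signature and nullity.

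\section{In the classical dimension}\label{s2}

\subsection{Points of the torus}
Put $\T=(S^1\setminus\{1\})^m$ and
$\Lambda=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$, with the involution
$\bar t_j=t_j^{-1}$. Let $U$ be the set of $u\in\Lambda$ with
$u(1,\dots,1)=1$.

For $\zeta\in\T$, the values at $(1,\dots,1)$ of the elements of $\Lambda$
which vanish at $\zeta$ form an ideal $d\Z$, $d\ge0$. The point is a
\emph{concordance root} if $d=1$, that is, if some $u\in U$ vanishes at it.
Otherwise we call it \emph{admissible}. A \emph{test field} of an admissible
point is $P=\Q$ if $d=0$, and $P=\Z/p\Z$ with a prime $p$ dividing $d$ if
$d>1$. Points with algebraically independent coordinates are called
\emph{generic}. They have $d=0$.

\subsection{Semipoints}
Let $R=\Q[x_1,y_1,\dots,x_m,y_m]/(x_j^2+y_j^2-1)$ be the ring of real
polynomial functions on the torus with rational coefficients. We identify
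$R[i]$ with $\Q(i)\otimes\Lambda$ by $t_j=x_j+iy_j$.

A \emph{semipoint} $\alpha$ consists of a prime ideal $\mathfrak p\subset R$
containing no $1-x_j$, and a semiordering of the fraction field $K$ of
$R/\mathfrak p$. A Hermitian matrix over $R[i]$ defines a Hermitian form over
$K(i)$, and so has a signature and a nullity at $\alpha$. Each point of $\T$
is a semipoint, with the order induced by $K\subset\R$.

A \emph{base point} of $\alpha$ is a point of $\T$ whose ideal in $R$ is
$\mathfrak p$. Base points exist (Lemma \ref{determ}), and they all have the
same $d$. We call $\alpha$ admissible if they are admissible, and use their
test fields for $\alpha$.

\subsection{The inequality for classical links}
Let $L=L_1\cup\dots\cup L_m\subset S^3$ be a colored link. A \emph{span} of
$L$ is a union $F=F_1\cup\dots\cup F_m\subset D^4$ of transversal compact
oriented surfaces with $\p F_j=L_j$. The usual signature $\sigma_\zeta(L)$
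and nullity $\nu_\zeta(L)$ extend to semipoints, see Section \ref{s3}.

\begin{Th}\label{classical}
If no $F_j$ has a closed component, then for every admissible semipoint
$\alpha$
$$|\sigma_\alpha(L)|+|\nu_\alpha(L)-b_0(F)+1|\le b_1(F).$$
Conversely, there is a link with the same signature as $L$ at all points of
$\T$ and the same nullity at all admissible points, which has a connected
span $F'$ with
$$b_1(F')=\max_{\alpha\text{ admissible}}
\bigl(|\sigma_\alpha(L)|+\nu_\alpha(L)\bigr).$$
\end{Th}

The inequality is proved in Section \ref{s4.3}. The converse is a case of
Theorem \ref{sharp}.

The Betti numbers here are those of the union $F$. Suppose the surfaces $F_j$
have $e$ components altogether and meet in $c$ points. Then
$\sum b_1(F_j)+c=b_1(F)+e-b_0(F)$. So for $\alpha=\zeta$ the theorem implies
the smooth case of the inequality of \cite[Corollary 1.4]{CNT},
$$|\sigma_\zeta(L)|+|\nu_\zeta(L)-e+1|\le\sum b_1(F_j)+c.$$

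\subsection{An example}\label{example}
Let $m$ be even, $z_j=t_j+\bar t_j-1$, and
$$A=\bigotimes_{k=1}^{m/2}\diag(1,\ z_{2k-1},\ z_{2k},\ -z_{2k-1}z_{2k}).$$
Section \ref{s5.2} provides a link whose signature and nullity are those of
$A$, and which has a connected span with $b_1=2^m$.

Since $z_j\in U$, no $z_j$ vanishes at an admissible point. At all such
points, therefore, $|\sigma_\zeta|=2^{m/2}$ and $\nu_\zeta=0$, and the
pointwise inequalities give only $b_1\ge2^{m/2}$ for a connected span. Now
apply Corollary \ref{local} at $(e^{i\pi/3},\dots,e^{i\pi/3})$ with the
coordinates $z_j$. All the $2^m$ coefficients $\hat\sigma(S)$ are $\pm1$, so
$b_1\ge2^m$.

\section{In higher dimensions}\label{s3}

\subsection{Colored links and their exteriors}\label{s3.1}
Fix $n\ge1$. Following \cite{Viro}, a \emph{link} is a union $L$ of nonempty
closed oriented codimension two submanifolds $L_1,\dots,L_m$ of $S^{2n+1}$,
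every subcollection of which is transversal. A \emph{span} of $L$ is a
transversal collection $F=F_1\cup\dots\cup F_m$ of compact oriented proper
submanifolds of $D^{2n+2}$ with $\p F_j=L_j$. Spans always exist.

The exteriors $X(L)\subset X(F)$ are the complements of open regular
neighborhoods. Linking numbers with the $F_j$ define a $\Z^m$-covering of
$X(F)$. So each $\zeta\in\T$ defines a local system $\C_\zeta$ with monodromy
$\zeta_j$ around $F_j$.

Put $\e=(-1)^{n+1}$. The intersection form on $H_{n+1}(X(F);\C_\zeta)$ is
$\e$-Hermitian. Put $\theta=1$ for odd $n$ and $\theta=i$ for even $n$. By the
signature of an $\e$-Hermitian form we mean that of its product with
$\theta$. We use the following results of \cite{Viro}.
\begin{enumerate}
\item[(V1)] A circle bundle with nontrivial monodromy along the fiber is
acyclic. Consequently $X(L)\subset\p X(F)$ induces an isomorphism in homology
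with coefficients in $\C_\zeta$.
\item[(V2)] Twisted signature is additive and vanishes on boundaries. The
signature $\sigma_\zeta(L)$ of $X(F)$ does not depend on $F$.
\item[(V3)] If $\zeta$ is admissible with test field $P$, then for a finite
CW-pair with a $\Z^m$-covering, and any $q$ and $r\ge0$,
$$\sum_{s=0}^{2r}(-1)^s\dim H_{q+s}(\,\cdot\,;\C_\zeta)\le
\sum_{s=0}^{2r}(-1)^s\dim H_{q+s}(\,\cdot\,;P).$$
\end{enumerate}
The reason for (V3) is that a minor of a boundary operator which vanishes at
$\zeta$ also vanishes in $P$ at $(1,\dots,1)$.

\subsection{Nullities}
Put $\eta_k=\dim H_k(X(L);\C_\zeta)$. Viro's $r$th nullity is
$$n^r_\zeta(L)=\sum_{s=0}^{2r}(-1)^s\eta_{n-s}.$$
For $2r\ge n$ it does not depend on $r$. We denote this value by
$\nu_\zeta(L)$ and call it \emph{the nullity}. Since $\eta_0=0$, for $n=1$ it
is the usual nullity $\eta_1$.

\begin{lem}\label{rank}
Let $V$ be a compact connected oriented manifold with $\p V=\p X(F)$, over
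which $\C_\zeta$ is extended. Let $\beta_k=\dim H_k(V;\C_\zeta)$, and let
$\rho$ be the rank of the intersection form of $V$. Then
$$\rho+n^r_\zeta(L)\le\sum_{s=0}^{2r}(-1)^s(\beta_{n+1+s}+\beta_{n-s}),$$
with equality if $2r\ge n$.
\end{lem}

\begin{proof}
Write $X=X(L)$. By (V1) and Poincar\'e duality,
$\dim H_k(V,X)=\beta_{2n+2-k}$, and $\rho$ is the rank of
$H_{n+1}(V)\to H_{n+1}(V,X)$. Take the Euler characteristic of the segment
$$H_{n+1}(V,X)\to H_n(X)\to H_n(V)\to\dots\to H_{n-2r}(V)$$
of the exact sequence of the pair. It gives
$$\rho+\rho'=\sum_{s=0}^{2r}(-1)^s(\beta_{n+1+s}-\eta_{n-s}+\beta_{n-s}),$$
where $\rho'$ is the rank of $H_{n-2r}(V)\to H_{n-2r}(V,X)$. If $2r\ge n$,
then $\rho'=0$, because $H_0(V;\C_\zeta)=0$.
\end{proof}

\subsection{Link signatures at semipoints}
A semipoint $\alpha$ defines a local system on $X(F)$ with fiber $K(i)$, and
an $\e$-Hermitian intersection form over $K(i)$. Denote the signature of this
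form at $\alpha$ by $\sigma_\alpha(L)$.

A base point $\zeta$ embeds $K(i)$ in $\C$, and extension of scalars turns
these objects into the ones defined by $\C_\zeta$. So the twisted Betti
numbers and the rank of the form are the same at $\alpha$ and at $\zeta$. We
put $n^r_\alpha=n^r_\zeta$ and $\nu_\alpha=\nu_\zeta$.

\begin{lem}\label{matrix}
For each span $F$ there are an $\e$-Hermitian matrix $A$ over $\Lambda$ and
an integer $c$ with the following properties at every semipoint $\alpha$. The
nondegenerate part of $A$ is the orthogonal sum of a hyperbolic form and the
nondegenerate part of the intersection form of $X(F)$ multiplied by $2$.
Moreover,
$$\sign_\alpha A=\sigma_\alpha(L),\qquad \nul_\alpha A=\nu_\alpha(L)-c.$$
\end{lem}

\begin{proof}
Let $C$ be the cellular chain complex of the $\Z^m$-covering of $X(F)$.
Poincar\'e duality is induced by a chain map over $\Lambda$. So there is a
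matrix $\Phi$ over $\Lambda$ which, at every semipoint, gives the
intersection numbers of the cycles in $C_{n+1}$. Put
$$A=\begin{pmatrix}\Phi+\e\Phi^*&\e\p^*\\ \p&0\end{pmatrix},
\qquad \p\colon C_{n+1}\to C_n.$$
Over a field, such a bordered form is the orthogonal sum of the restriction
of $\Phi+\e\Phi^*$ to $\ker\p$, a hyperbolic form of rank $2\rk\p$, and a
zero form. This proves everything except the last formula.

In the notation of Lemma \ref{rank}, with $V=X(F)$, we have
$\rk A=\rho+2\rk\p$ and
\begin{align*}
\rk\p&=\sum_{s\ge0}(-1)^s(\rk_\Lambda C_{n-s}-\beta_{n-s}),\\
\rho+\nu_\alpha&=(-1)^{n+1}\chi(V)+2\sum_{s\ge0}(-1)^s\beta_{n-s}.
\end{align*}
Hence $\rk A+\nu_\alpha$ does not depend on $\alpha$.
\end{proof}

\begin{Th}\label{invariance}
The number $\sigma_\alpha(L)$ depends only on the values $\sigma_\zeta(L)$ at
the base points $\zeta$ of $\alpha$. In particular, it does not depend on
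$F$.
\end{Th}

\begin{proof}
Combine Lemmas \ref{matrix} and \ref{determ} with (V2).
\end{proof}

\section{Span inequalities}\label{s4}

\subsection{History}
Viro's span inequalities \cite[Section 4]{Viro} bound
$|\sigma_\zeta|+n^r_\zeta$ at admissible points. For classical links, Nagel
and Powell \cite{NP} and Conway, Nagel and Toffoli \cite{CNT} treated the
same points in the locally flat category. Concordance invariance at points
with some $\zeta_j=1$ is studied in \cite{CFP}.

The closest predecessor of our bound is due to Livingston \cite{Liv}. For a
classical knot he estimated the least rank of a form representing its Witt
class over $\Q(t)$, using the signatures and their jumps. His estimate can
exceed all the signatures, and he proved that it determines this rank modulo
torsion. See \cite{BF} for variants over other rings. A Witt class over
$\Q(t_1,\dots,t_m)$ is used as a concordance obstruction in \cite{CCS}. The
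algebraic predecessors are discussed in Appendix \ref{appB}.

\subsection{General span inequalities}
Let $\tb_k(F)$ denote the reduced Betti numbers over a field $P$, and put
$$\kappa_r(F;P)=\sum_{s=0}^{2r}(-1)^s
\bigl(\tb_{n+s}(F)+\tb_{n-1-s}(F)\bigr).$$
For $2r\ge n$ this does not depend on $r$. The maximum of this stable value
over all prime fields is the \emph{complexity} $\kappa(F)$. If $F$ is
homotopy equivalent to a wedge of $n$-spheres, then $\kappa(F)$ is their
number. Define
$$N(L)=\max_{\alpha\text{ admissible}}
\bigl(|\sigma_\alpha(L)|+\nu_\alpha(L)\bigr).$$

\begin{Th}\label{span}
Let $F$ be a span of $L$, and $\alpha$ an admissible semipoint with test
field $P$. Then for every $r\ge0$
$$|\sigma_\alpha(L)|+n^r_\alpha(L)\le\kappa_r(F;P).$$
In particular, $N(L)\le\kappa(F)$. If $2r<n$, one may also replace all the
terms $\tb_{n+s}(F)$ by $b_{n-s}(F,L)$, or all the terms $\tb_{n-1-s}(F)$ by
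$b_{n+1+s}(F,L)$, or both.
\end{Th}

At a point $\alpha=\zeta$, the two single replacements yield Viro's two span
inequalities.

\begin{proof}
Let $\zeta$ be a base point of $\alpha$. Put $W=X(F)$ and $X=X(L)$, and apply
Lemma \ref{rank} to $W$. We have
$$\beta_{n+1+s}=\dim H_{n+1-s}(W,X;\C_\zeta),\qquad
\beta_{n-s}=\dim H_{n+2+s}(W,X;\C_\zeta).$$
Apply (V3) to each of the two alternating sums. By duality and excision,
\begin{equation}\label{dual}
H_k(W,X;P)\cong H^{2n+2-k}(D^{2n+2},F;P)\cong\tilde H^{2n+1-k}(F;P).
\end{equation}
Therefore
\begin{equation}\label{rho}
\rho+n^r_\zeta(L)\le\kappa_r(F;P).
\end{equation}
The form over $K(i)$ also has rank $\rho$, so $|\sigma_\alpha(L)|\le\rho$.

For the replacements, apply (V3) to $W$ instead of $(W,X)$ in the
corresponding sum, and use $H_k(W;P)\cong H^{2n+1-k}(F,L;P)$ for $k>0$.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{classical}}\label{s4.3}
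Here $n=1$ and $b_2(F)=0$. Theorem \ref{span} gives
$|\sigma_\alpha|+\nu_\alpha\le b_1(F)+\tb_0(F)$.

By (V3) and \eqref{dual}, $\beta_3=\dim H_1(W,X;\C_\zeta)=0$. So
$H_1(X;\C_\zeta)$ maps onto $H_1(W;\C_\zeta)$, and $\beta_1\le\nu_\alpha$.
Lemma \ref{rank} gives $\rho+\nu_\alpha=\beta_2+\beta_1$. Since $\chi(X)=0$,
we obtain from \eqref{dual}
$$|\sigma_\alpha|-\nu_\alpha\le\beta_2-\beta_1=\chi(W,X)=b_1(F)-\tb_0(F).$$
The two estimates together are the required inequality. \qed

\subsection{An inequality at every point of the torus}
Let $\zeta$ be any point of $(S^1)^m$. It may be a concordance root, and may
have coordinates equal to $1$. Choose real analytic local coordinates
$z_1,\dots,z_m$ centered at $\zeta$. For $e\in\{\pm1\}^m$, let $\sigma^e$ be
the iterated limit $\lim_{s_1\to0+}\cdots\lim_{s_m\to0+}$ of the signature of
$L$ at the point with $z_j=e_js_j$. For $S\subset\{1,\dots,m\}$ put
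$$\hat\sigma(S)=2^{-m}\sum_e\sigma^e\prod_{j\in S}e_j.$$

\begin{cor}\label{local}
These limits exist. For every span $F$, every $r\ge0$ and a generic point
$\omega$,
$$\sum_S|\hat\sigma(S)|+n^r_\omega(L)\le\kappa_r(F;\Q).$$
\end{cor}

\begin{proof}
Taylor expansion embeds $R$ in $\R[[z_1,\dots,z_m]]$. Order the monomials
lexicographically, comparing first the exponents of $z_m$, then those of
$z_{m-1}$, and so on. Each nonzero $f$ in the fraction field $K$ of $R$ has a
lowest term $cz^a$ with $a\in\Z^m$. Let $S(f)$ be the set of $j$ with $a_j$
odd. The iterated limit of the sign of $f$ is the sign of
$c\prod_{j\in S(f)}e_j$.

Take the matrix $A$ of Lemma \ref{matrix} and diagonalize $\theta A$ over
$K(i)$. We see that $\sigma^e$ exists, and that $\hat\sigma(S)$ is the sum of
the signs of the lowest coefficients of the nonzero diagonal entries $f$ with
$S(f)=S$.

Choose any signs $\tau(S)$ with $\tau(\varnothing)=1$, and declare $f$
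positive if $\tau(S(f))c>0$. This is a semiordering of $K$. Indeed, two
positive elements with the same lowest monomial have lowest coefficients of
the same sign, so their lowest terms do not cancel. We get a semipoint with
base point $\omega$ and with signature $\sum_S\tau(S)\hat\sigma(S)$. Choose
$\tau$ so that the nonzero summands have the same sign, and apply Theorem
\ref{span}.
\end{proof}

\subsection{Slice inequalities}
The no-nullity slice inequality \cite[Theorem 5.1]{Viro} improves in the same
way.

\begin{Th}
Let $\Sigma\subset S^{2n+2}$ be a transversal collection of closed oriented
codimension two submanifolds which meets $S^{2n+1}$ transversally in $L$.
Then $2|\sigma_\alpha(L)|\le\dim H_n(\Sigma;P)$ for every admissible
semipoint $\alpha$ with test field $P$.
\end{Th}

\begin{proof}
Let $\zeta$ be a base point. The intersection forms of the two halves of the
exterior $X(\Sigma)$ have rank at least $|\sigma_\alpha(L)|$ each. Their
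nondegenerate parts embed orthogonally in $H_{n+1}(X(\Sigma);\C_\zeta)$. By
(V3) and Alexander duality, this space has dimension at most
$\dim H_n(\Sigma;P)$.
\end{proof}

\section{Links with prescribed signatures}\label{s5}

\subsection{Finger moves}\label{s5.1}
Let $F$ span $L$. Consider disjoint framed $n$-spheres
$\gamma_1,\dots,\gamma_\ell$ in the interior of $X(L)$, which bound framed
immersed disks $c_a$ in a collar of $X(L)$ in $X(F)$. Lift the disks to the
$\Z^m$-covering. The intersection numbers of the $c_a$ with the push-offs
$c_b'$ form an $\e$-Hermitian matrix over $\Lambda$.

Push a finger of $\gamma_a$ through $\gamma_b$ along an arc, and extend the
disks by the trace of this regular homotopy. This adds $\pm g$ to the entry
$(a,b)$ and $\pm\e\bar g$ to the entry $(b,a)$. Both the sign and the
monomial $g$ can be chosen freely, since $\pi_1X(L)\to\Z^m$ is onto. Starting
with standard spheres in a small ball, we thus obtain any matrix of the form
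$B+\e B^*$. This is the construction of Wall \cite[Theorem 5.8]{Wall}.

\subsection{Adding handles to a span}\label{s5.2}

\begin{lem}\label{handles}
Let $F$ span $L$, and let $A$ be an $\e$-Hermitian $\ell\times\ell$ matrix
over $\Lambda$. There is a link $L'$ with a span
$F'\simeq F\vee\bigvee_\ell S^n$ such that on $\T$
$$\sigma(L')=\sigma(L)+\sign A,\qquad \nu(L')=\nu(L)+\nul A.$$
If $n\ge2$, there is also a link $L'$ with a span $F'\simeq F\vee S^{n-2}$
such that $\sigma(L')=\sigma(L)$ and $\nu(L')=\nu(L)-1$.
\end{lem}

\begin{proof}
Let $\gamma$ be a framed null-homotopic $q$-sphere in $X(L)$, with $q\le n$.
Enlarge its tubular neighborhood by a thin protrusion which meets $L_1$ in a
standard disk, and call the result $E$.

Consider the standard pair
$(H,H_0)=S^q\times(D^{2n+2-q},D^{2n-q})$. In $\p H$ take the product of $S^q$
with a small ball missing $\p D^{2n-q}$. Enlarge it likewise by a protrusion
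which meets $\p H_0$ in a standard disk. Glue $H$ to $D^{2n+2}$ by
identifying this region with $E$, matching the framings and the two disks.

As $(H,E)\cong(E\times I,E\times0)$ after rounding corners, the result is a
ball. It contains a span $F'\simeq F\vee S^q$ of a new link, in which $F_1$
is replaced by the oriented boundary connected sum $F_1\natural H_0$.

The exterior $X(F')$ is the union of $X(F)$ and a piece
$H'\simeq S^q\times S^1$. They meet in $Y\simeq S^q\vee S^1$. In both cases
$S^1$ is a meridian of color $1$. With coefficients in $\C_\zeta$, the piece
$H'$ is acyclic, and the homology of $Y$ is $\C$ in degree $q$, generated by
$\gamma$. Since $\gamma$ bounds in $X(F)$, the Mayer--Vietoris sequence shows
that $\beta_{q+1}$ grows by one and the other homology groups do not change.

For $q=n-2$ the intersection form is unchanged, and $\nu$ drops by one by
Lemma \ref{rank}. This proves the second statement.

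For the first, apply the construction to $n$-spheres
$\gamma_1,\dots,\gamma_\ell$ with matrix $A+\e A^*=2A$. The new homology
classes are $c_a-e_a$. Here $e_a\subset H'$ is a multiple of
$\gamma_a\times\mu$ with boundary $\gamma_a$, where $\mu$ is a meridian loop
in $D^{n+2}\setminus D^n$. As $n+2\ge3$, the loop $\mu$ can be pushed off
itself, and the $e_a$ contribute no intersections. The old classes can be
represented away from the collar. So the new intersection form is the
orthogonal sum of the old one and $2A$. The formula for $\nu$ follows from
Lemma \ref{rank}.
\end{proof}

We shall start from the \emph{basic span} $F^0$ in the unit ball of
$\C^{n+1}$, given by $F^0_1=\{w_1=0\}$ and $F^0_j=\{w_2=1/j\}$ for $j\ge2$.
It is contractible. Rotation of $w_1$ fibers its complement into meridians of
$F_1^0$, so its exterior is acyclic by (V1). Thus its boundary has
$\sigma=\nu=0$.

Applying Lemma \ref{handles} to $F^0$, we see that \emph{the signature and
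nullity of any $\e$-Hermitian $\ell\times\ell$ matrix over $\Lambda$ are
those of a link spanned by a homotopy wedge of $\ell$ spheres of dimension
$n$.}

\subsection{Concordances}
Two links are \emph{concordant} if they are the ends of a transversal
collection in $S^{2n+1}\times I$ which is a product as an abstract
configuration.

\begin{lem}\label{conc}
Let $F$ span $L$, let $u\in U$, and let $B$ be an $\ell\times\ell$ matrix
over $\Lambda$. Put
$$G=\begin{pmatrix}0&uI\\ \e\bar uI&B+\e B^*\end{pmatrix}.$$
There is a link $L'$, concordant to $L$ and with a span homeomorphic to $F$,
such that on $\T$
$$\sigma(L')=\sigma(L)+\sign G,\qquad\nu(L')=\nu(L)+\nul G.$$
\end{lem}

\begin{proof}
In a small ball in $X(L)$ take $\ell$ standard Hopf pairs $(\xi_a,\gamma_a)$
of framed $n$-spheres. The $\xi_a$ bound disjoint disks $\Delta_a$. The
sphere $\gamma_a$ meets $\Delta_a$ transversally once and misses the other
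disks. The matrix of this system is $G$ with $u=1$ and $B=0$. First create
the block $B+\e B^*$ by finger moves among the $\gamma_a$, along arcs which
avoid the disks.

Next write $u-1$ as a sum of terms $\pm g(t_j-1)$, with monomials $g$. Two
finger moves of $\gamma_a$ through $\xi_a$, along parallel arcs and with
opposite signs, amount to an isotopy of $\gamma_a$ in the complement of the
other spheres. Drag the middle of one of the two arcs across $L_j$. The
resulting pair of moves is still such an isotopy in $S^{2n+1}$, if $L$ is
ignored. But it now contributes $\pm g(t_j-1)$ to the matrix. In this way we
reach the matrix $G$, keeping the $\xi_a$ fixed.

Attach $(n+1)$-handles to $D^{2n+2}$ along all the $2\ell$ spheres, and let
$V$ be the exterior of $F$ in the result. Its intersection form is the
orthogonal sum of that of $X(F)$ and $G$. The number $\beta_{n+1}$ grows by
$2\ell$, and the other twisted Betti numbers do not change.

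Each $\Delta_a$ and the core of the handle attached along $\xi_a$ form an
$(n+1)$-sphere with trivial normal bundle. Push these spheres into the
interior and do surgery on them. This replaces the handles attached along the
$\xi_a$ by trivially attached $n$-handles. After an isotopy in the boundary,
$\gamma_a$ meets the belt sphere of the $a$th of them once and misses the
others. So all the handles cancel, and we get a ball. In this ball $F$ spans
a link $L'$. The cancelling handles, together with a collar of $S^{2n+1}$,
form a product cobordism, in which $L\times I$ is a concordance from $L$ to
$L'$.

The exterior of $F$ in the new ball is obtained from $V$ by interior
surgeries. The local system extends over their trace, since $n+1\ge2$. By
(V2), $\sigma(L')$ is the signature of $V$. Lemma \ref{rank}, applied to $V$,
gives $\nu(L')=\nu(L)+2\ell-\rk G$.
\end{proof}

\section{Sharpness}\label{s6}

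\subsection{The bound is optimal}
Call two links \emph{similar} if they have the same $\sigma_\zeta$ for all
$\zeta\in\T$ and the same $\nu_\zeta$ for all admissible $\zeta$.

\begin{Th}\label{sharp}
For every link $L$,
$$N(L)=\min\{\kappa(F')\mid F'\text{ spans a link similar to }L\}.$$
The minimum is attained by a span homotopy equivalent to a wedge of spheres,
which is connected if $n=1$.
\end{Th}

Thus no lower bound for the complexity which depends only on the signatures
and on the nullity at admissible points can exceed $N(L)$, for any link $L$.

\begin{proof}
Similar links have the same $N$ by Theorem \ref{invariance}. So Theorem
\ref{span} shows that the minimum is at least $N(L)$.

Take $A$ and $c$ from Lemma \ref{matrix}. Apply Lemma \ref{reduce} repeatedly
for as long as possible. We obtain $u\in U$ and an $\e$-Hermitian matrix $A'$
of some size $\ell$ with two properties. It has the same signature and
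nullity as $A$ on $\Omega_u=\{\zeta\in\T\mid u(\zeta)\ne0\}$. And
$\theta A'$ is semidefinite at some admissible semipoint.

The set $\Omega_u$ contains all admissible points. By Lemma \ref{determ}, $A$
and $A'$ have the same signature and nullity at all admissible semipoints.
Now $|\sign_\alpha A'|+\nul_\alpha A'\le\ell$, with equality exactly when
$\theta A'$ is semidefinite at $\alpha$. Hence
$$N(L)=\ell+c.$$

Let $e$ be the nullity of $A'$ at generic points. The characteristic
polynomial of $A'$ is divisible by $x^e$. Apply Lemma \ref{hankel} to the
quotient. This replaces $A'$ by a matrix of size $\ell-e$ with the same
signature and with nullity smaller by $e$, and so replaces $c$ by $c+e$. We
may therefore assume that $e=0$. Then $c$ is the generic value of $\nu(L)$.
In particular, $c\ge0$ if $n=1$.

Apply Lemma \ref{handles} to the basic span and $A'$. If $c\ge0$, apply it
again with the zero matrix of size $c$. If $c<0$, apply its second statement
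$|c|$ times. An $n$-sphere in a wedge contributes $1$ to $\kappa$, and an
$(n-2)$-sphere contributes $-1$. So we get a link with
$$\sigma=\sign A',\qquad\nu=\nul A'+c$$
and a span of complexity $\ell+c$. On $\Omega_u$ its invariants are those of
$L$.

Finally, apply Lemma \ref{conc} with this $u$ and $B=A\oplus(-A')$. Where
$u\ne0$, the matrix $G$ is hyperbolic and the invariants do not change. Where
$u=0$, its signature is $\sign A-\sign A'$. The resulting link is similar to
$L$, and its span has not changed topologically.
\end{proof}

\subsection{The range of points is optimal}

\begin{Th}\label{roots}
Let $\zeta\in\T$ be a concordance root, $F$ a span of $L$, and $k$ an
integer. There is a link $L'$, concordant to $L$ and with a span homeomorphic
to $F$, such that
$$\sigma_\zeta(L')=\sigma_\zeta(L)+k,\qquad
\nu_\zeta(L')=\nu_\zeta(L)+|k|.$$
\end{Th}

\begin{proof}
Choose $u\in U$ with $u(\zeta)=0$, and apply Lemma \ref{conc} with
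$\ell=|k|$. For odd $n$ take $B=\pm I$. For even $n$ take $B=\pm t_jI$, where
$\zeta_j\ne-1$. Such a $j$ exists, since $(-1,\dots,-1)$ has $d=2$. In both
cases $G(\zeta)$ is the sum of a zero block and a definite block of the
required sign, each of size $|k|$.
\end{proof}

So at a concordance root the topology of a span does not bound the signature
or the nullity at all. Together with \cite[Corollary 1.3]{CNT}, this shows
that \emph{for classical colored links, $\sigma_\zeta$ is a concordance
invariant if and only if $\zeta$ is admissible}, and likewise for
$\nu_\zeta$. For $m=1$ this is the theorem of Nagel and Powell \cite{NP},
whose negative half is due to Cha and Livingston \cite{ChL}.

\subsection{The nullity at concordance roots}
One might hope to match the nullity at all points of $\T$ in Theorem
\ref{sharp}. This is impossible in general.

\begin{Th}\label{limit}
There is a classical $4$-colored link $L$ with $N(L)=1$ and the following
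property. If $L'$ has the same signature and nullity as $L$ at all points of
$\T$, then $\kappa(F')>1$ for every span $F'$ of $L'$.
\end{Th}

\begin{proof}
Put $z_j=t_j+\bar t_j-1$ for $j\le3$, and
$$g=t_4+\bar t_4,\qquad a=z_1^2+z_2^2+z_3^2,\qquad f=ga-z_1^2.$$
By Section \ref{s5.2} there is a link $L$ with the signature and nullity of
$$A=\begin{pmatrix}a&z_1\\z_1&g\end{pmatrix}\oplus(-1).$$
At an admissible semipoint $a>0$, and $A$ is congruent to $\diag(a,-1,af)$.
So $N(L)=1$. Suppose that $L'$ is as in the statement and $\kappa(F')\le1$.
Let $M$ be the matrix given by Lemma \ref{matrix} for $F'$.

Consider the circle $Z$ defined by $t_1=t_2=t_3=e^{i\pi/3}$. On it
$A=\diag(0,g,-1)$. At the points of $Z\cap\T$ with $g\ne0$ we have $\nu=1$.
The signature is $0$ where $g>0$, and $-2$ where $g<0$. So $M$ has constant
even rank $2h$ at these points. Choose a principal minor of $M$ of order $2h$
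which is not identically zero on $Z$, and let $\delta\in R$ be its product
with $(-1)^h$. Then
\begin{equation}\label{signs}
\delta\text{ has the sign of }g\text{ at all but finitely many points of }Z.
\end{equation}

Let $K_0$ be the field of real rational functions on $Z$, and $E$ the
function field of the conic $v^2+w^2=1/g-1$ over $K_0$. The field $E$ can be
ordered, since the conic has real points where $0<g<1$. Define
$\varphi\colon R\to E[[s]]$ by
$$z_1\mapsto s,\qquad z_2\mapsto vs,\qquad z_3\mapsto ws,$$
expanding $t_1,t_2,t_3$ around $e^{i\pi/3}$ and sending $x_4,y_4$ to
themselves in $K_0$. An ordering of $E((s))$ turns $\varphi$ into a semipoint
$\alpha$.

We claim that $\alpha$ is admissible. We have $\varphi(f)=0$, and $s,v,w$ are
algebraically independent over $\Q$. So the kernel of $\varphi$ on $\Lambda$
is generated by an irreducible factor of $f$. But $f$ is irreducible. Indeed,
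$t_4f=at_4^2-z_1^2t_4+a$ has coprime coefficients, and its discriminant
$z_1^4-4a^2$ is negative at some real values of $t_1,t_2,t_3$, hence is not a
square in $\Q(t_1,t_2,t_3)$. Thus $d=f(1,1,1,1)=5$.

At $\alpha$ we have $\nu=1$. By \eqref{rho}, the intersection form of $X(F')$
vanishes at $\alpha$. By Lemma \ref{matrix}, the nondegenerate part of $M$ at
$\alpha$ is then hyperbolic, of rank $2h$. The series $\varphi(\delta)$ has
the nonzero constant term $\delta|_Z$, so the chosen principal submatrix
represents this nondegenerate part. Therefore $\varphi(\delta)$ is a sum of
two squares in $E((s))$, and $\delta|_Z$ is a sum of two squares in $E$.

This means that $E$ splits the quaternion algebra $(-1,\delta|_Z)$ over
$K_0$. By a theorem of Witt, a quaternion algebra split by the function field
of a conic is either split already or is the algebra of that conic
\cite[Section 5.4]{GS}. In the first case $\delta\ge0$ on $Z$. In the second
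case $\delta$ has the sign of $1/g-1$ almost everywhere on $Z$. The first
contradicts \eqref{signs} where $g<0$, and the second where $g>1$.
\end{proof}

\appendix

\section{Semiorderings}\label{appA}

\subsection{Signatures}
A semiordering of a field $K$ is given by its set $K_+$ of nonnegative
elements. The axioms are
$$1\in K_+,\quad K_++K_+\subset K_+,\quad K^2K_+\subset K_+,\quad
K_+\cup-K_+=K,\quad K_+\cap-K_+=\{0\}.$$
Then $-1$ is not a sum of squares, so $K$ also has an ordering.

If $a_1,\dots,a_k>0$, then $\sum a_jz_j\bar z_j>0$ for every nonzero
$z\in K(i)^k$. Hence the number of positive entries in a diagonalization of a
Hermitian form is the largest dimension of a positive definite subspace. The
same holds for negative entries, and for quadratic forms over $K$. So the
signature is well defined and additive, and it vanishes on hyperbolic forms.

\subsection{Three classical facts}
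\begin{enumerate}
\item[(S1)] Let $K$ be an ordered field finitely generated over $\Q$. Any
finite set of positive elements stays positive under some embedding
$K\to\R$. This follows from Tarski's principle: the corresponding condition
on a transcendence basis holds on a nonempty open set of real values, and
such a set contains algebraically independent ones.
\item[(S2)] (Pfister; see \cite[Chapter VIII]{Lam}.) If a nondegenerate
quadratic form has signature zero at all orderings of the field, then the
orthogonal sum of some positive number of its copies is hyperbolic.
\item[(S3)] (See \cite[Section 5.1]{PD}.) Let $R'$ be a commutative
$\Q$-algebra. Let $M\subset R'$ contain $1$ but not $-1$, and be closed under
addition and multiplication by squares. Then there are a prime ideal of $R'$
and a semiordering of its residue field in which all elements of $M$ are
nonnegative.
\end{enumerate}

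\begin{lem}\label{determ}
Every semipoint $\alpha$ has a base point. A matrix over $R[i]$ has the same
rank at $\alpha$ as at any base point. If two Hermitian matrices over $R[i]$
have equal signatures at all base points of $\alpha$, then they have equal
signatures at $\alpha$.
\end{lem}

\begin{proof}
Base points are the same as embeddings $K\to\R$. They exist by (S1), and they
preserve ranks.

Diagonalize both matrices over $K(i)$. Form a quadratic form over $K$ from
the nonzero entries of the first and the negatives of the nonzero entries of
the second. Its signature is zero under every embedding in $\R$. By (S1) it
is zero at every ordering. By (S2) a multiple of the form is hyperbolic, so
its signature at $\alpha$ is zero.
\end{proof}

\section{Shrinking a Hermitian matrix}\label{appB}

Prestel proved that a quadratic form over a field has an isotropic multiple
if and only if it is indefinite at all semiorderings \cite{Pre}. Bonnard
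\cite{Bon} found the least number of polynomials whose signs add up
generically to a given function on a real variety. We need a statement of
this kind which holds on all subvarieties at once and preserves the nullity.
We obtain it by passing from matrices to polynomials with real roots and
back.

For $u\in U$, the set $\Omega_u=\{\zeta\in\T\mid u(\zeta)\ne0\}$ is dense in
the torus and invariant under conjugation. The \emph{inertia} of a polynomial
with all roots in $\theta^{-1}\R$ is the triple $(n_+,n_-,n_0)$ counting,
with multiplicity, the roots $\lambda$ for which $\theta\lambda$ is positive,
negative and zero. The inertia of an $\e$-Hermitian matrix is that of its
characteristic polynomial.

\subsection{From polynomials to matrices}
The matrix below is Hermite's. The way of separating roots is a
multiplicative variant of a device of Nuij \cite{Nuij}.

\begin{lem}\label{hankel}
Let $q\in\Lambda[x]$ have degree $\ell$. Suppose that at every point of
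$\Omega_u$ its leading coefficient is nonzero and its roots lie in
$\theta^{-1}\R$. Then some $\e$-Hermitian $\ell\times\ell$ matrix over
$\Lambda$ has the same inertia as $q$ at every point of $\Omega_u$.
\end{lem}

\begin{proof}
By Rolle's theorem, the operation $q\mapsto(xq)'$ keeps the roots in
$\theta^{-1}\R$ and preserves the inertia. It lowers the multiplicity of each
nonzero root by one, and the new roots are simple. After applying it $\ell$
times, we may assume that all nonzero roots are simple at every point of
$\Omega_u$.

Let $q_\ell$ be the leading coefficient, and $s_k\in\Lambda[1/q_\ell]$ the
sum of the $k$th powers of the roots. Put
$M=(\e^bs_{a+b+1})_{0\le a,b<\ell}$. At a point of $\Omega_u$ each root
satisfies $\bar\lambda=\e\lambda$. Hence
$$M=\sum_{\lambda\ne0}\lambda\,v_\lambda v_\lambda^*,\qquad
v_\lambda=(1,\lambda,\dots,\lambda^{\ell-1})^{\mathsf T}.$$
These Vandermonde vectors are linearly independent. So $M$ is $\e$-Hermitian
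and has the inertia of $q$. Clear the denominators by a power of
$q_\ell\bar q_\ell$. The resulting matrix is $\e$-Hermitian over $\Lambda$,
because $\Omega_u$ is dense.
\end{proof}

\subsection{Removing two eigenvalues}

\begin{lem}\label{reduce}
Let $A$ be an $\e$-Hermitian $\ell\times\ell$ matrix over $\Lambda$ such that
$H=\theta A$ is not semidefinite at any admissible semipoint. Then there are
$u\in U$ and an $\e$-Hermitian matrix over $\Lambda$ of size $\ell-2$ which
has the same signature and nullity as $A$ at every point of $\Omega_u$.
\end{lem}

\begin{proof}
Let $R'$ be obtained from $R$ by inverting all $1-x_j$ and all $u\bar u$ with
$u\in U$. The semiorderings of the residue fields of $R'$ are the admissible
semipoints. Let $M$ be the set of elements $s-\tr(HQ)$, where $s$ is a sum of
squares in $R'$ and $Q$ is a finite sum of matrices $vv^*$ with
$v\in R'[i]^\ell$.

If $-1\notin M$, then (S3) gives an admissible semipoint at which
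$v^*Hv\le0$ for all $v$. This contradicts the hypothesis. So
$\tr(HQ_+)=1+s$ for some $Q_+$ and $s$ of the above kind. The same argument
applied to $-H$ gives $\tr(HQ_-)=-1-s'$.

These identities involve finitely many denominators. So they are identities
between functions on $\Omega_u$, for some $u\in U$. On this set $Q_\pm$ are
positive semidefinite, $\tr(HQ_+)\ge1$ and $\tr(HQ_-)\le-1$. In particular,
$H$ is nowhere zero on $\Omega_u$.

Replace $Q_\pm$ by $(1+(\tr H)^2)Q_\pm+I$. This makes them positive definite
and keeps the signs of the two traces. Then
$$Q=\tr(HQ_+)\,Q_--\tr(HQ_-)\,Q_+$$
is positive definite on $\Omega_u$, and $\tr(AQ)=0$.

Clear the denominators by a positive factor, and write $Q=Q_1+iQ_2$ with
$Q_1,Q_2$ over $\Lambda$. Then $\tr(AQ_1)=0$. Moreover, $Q_1(\zeta)$ is the
average of $Q(\zeta)$ and the entrywise conjugate of $Q(\bar\zeta)$. So $Q_1$
is positive definite on $\Omega_u$ as well.

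Put $p(x)=\det(xI-AQ_1)\in\Lambda[x]$. At a point of $\Omega_u$ the matrix
$AQ_1$ is similar to $Q_1^{1/2}AQ_1^{1/2}$. So $p$ has its roots $\lambda$ in
$\theta^{-1}\R$, and has the inertia $(n_+,n_-,n_0)$ of $A$. The roots add up
to zero and are not all zero, so $n_\pm\ge1$. Define
$$q=\ell p-xp',\qquad\text{so that}\qquad
\frac{d}{dy}\prod_\lambda(1-\lambda y)=y^{\ell-1}q(1/y).$$

The roots of the product are the reciprocals of the nonzero $\lambda$. They
lie on a line, $n_+$ on one side of the origin and $n_-$ on the other. By
Rolle's theorem the derivative has $n_+-1$ and $n_--1$ roots on the
respective sides, and one more simple root in the gap containing the origin.
The last root is $0$, since $\sum\lambda=0$.

Therefore, at every point of $\Omega_u$, the polynomial $q$ has degree
exactly $\ell-2$ and inertia $(n_+-1,n_--1,n_0)$. Lemma \ref{hankel} converts
it into the required matrix.
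\end{proof}

\end{document}
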